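# Cohomology of Richardson Varieties with Arbitrary Rank One Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rank one local system on an open Richardson variety, we determine the degrees in which its cohomology is nonzero, and we give a Kazhdan–Lusztig algorithm for the stalks of its intersection complex. Both answers are read off from a subgraph of the Bruhat graph. This extends results of Lusztig, Soergel and Lusztig–Yun for local systems that come from weights.

## 1. Introduction

Let $G$ be a connected complex semisimple group, with opposite Borel subgroups $B$, $B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. For $v\le w$ in $W$, the *open Richardson variety* $R_{v,w}$ is the intersection of $BwB/B$ and $B^-vB/B$ in $X=G/B$. This paper studies its cohomology with coefficients in rank one local systems.

For constant coefficients the subject goes back to Kazhdan and Lusztig [KL79, KL80]. They showed that the $R$-polynomials count points of these varieties, and used this to compute the intersection cohomology of Schubert varieties. Deodhar [Deo85] and Curtis [Cur88] decomposed $R_{v,w}$ into products of tori and affine spaces, and Dyer [Dye93] wrote the $R$-polynomials as sums over paths in the Bruhat graph.

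A weight, not necessarily integral, defines a local system on $R_{v,w}$ through complex powers of minors. For these local systems the theory reduces to that of the integral Weyl group. This was shown by Lusztig [Lus84, Chapter 1] for intersection cohomology, and by Soergel [Soe90] and Lusztig–Yun [LY20] on the level of categories.

However, weights account for a torus of dimension at most $\operatorname{rank}G$, and $R_{v,w}$ can carry many more local systems. Its first Betti number is the number of frozen variables in its cluster structure [CGGLSS25, BGL26], and this can be as large as $m2^{m-1}$ for $G=SL_{2^m}$ [ELPSW26]. By general theory, the local systems with $H^i\ne0$ form a finite union of torsion translates of subtori [BW15]. That theory does not say which ones.

We answer this question for all $G$, $v$, $w$ and $i$. We have not seen it stated as a conjecture, and we know of no earlier answer beyond the local systems that come from weights.

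### 1.1. The non-vanishing theorem

Write $\ell(x,y)=\ell(y)-\ell(x)$. The *Bruhat graph* of $[v,w]$ has an edge $e\colon x\to y$, with label $\beta(e)=\beta$, whenever $y=s_\beta x>x$ for a positive root $\beta$. Let $\Lambda_{v,w}$ be the lattice of integer-valued functions $n$ on the edges for which there is a map $\mu$ from $[v,w]$ to the root lattice with
$$\mu(y)-\mu(x)=n(e)\beta(e)\qquad\text{for every } e\colon x\to y .$$
An element $\lambda\in\Lambda_{v,w}\otimes\mathbb C^*$ has a value $\lambda(e)\in\mathbb C^*$ on each edge. We call $e$ *integral* if $\lambda(e)=1$, and a directed path *integral* if all its edges are.

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. A path is *increasing* if its labels occur in strictly increasing order in the list $\beta_1,\dots,\beta_N$.

**Theorem 1.1.1 (Non-vanishing).** *Let $v\le w$ and $\ell=\ell(v,w)$.*

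*(a) There are natural isomorphisms $\Lambda_{v,w}\cong\operatorname{Pic}\overline R_{v,w}$ and $\Lambda_{v,w}\otimes\mathbb C^*\cong H^1(R_{v,w},\mathbb C^*)$. Write $L_\lambda$ for the local system corresponding to $\lambda$.*

*(b) If there is no integral path from $v$ to $w$, then $H^*(R_{v,w},L_\lambda)=0$.*

*(c) Otherwise let $p$ be the greatest length of such a path. Then*
$$H^i(R_{v,w},L_\lambda)\neq0\iff \ell-p\le i\le \ell .$$
*The dimension of $H^{\ell-p}(R_{v,w},L_\lambda)$ is the number of increasing integral paths of length $p$ from $v$ to $w$.*

Thus for $i\le\ell$, the locus where $H^i\ne0$ is the union, over all paths from $v$ to $w$ of length at least $\ell-i$, of the subgroups on which the path is integral. We do not compute the Betti numbers in degrees above $\ell-p$.

When $\lambda$ comes from a weight, the integral edges are those given by reflections in the integral Weyl group. In general they take the place of that group.

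### 1.2. The Kazhdan–Lusztig algorithm and an outline of proof

For $x\le y$ in $[v,w]$ put
$$r^\lambda_{x,y}(q)=\sum_{\Delta}(q-1)^{|\Delta|}\,q^{(\ell(x,y)-|\Delta|)/2},$$
where $\Delta$ runs over the increasing integral paths from $x$ to $y$ and $|\Delta|$ is the length. For $\lambda=1$ this is Dyer's formula for the $R$-polynomial. We normalize intersection complexes so that they restrict to the local system in degree $0$.

**Theorem 1.2.1 (Kazhdan–Lusztig algorithm).** *There are unique polynomials $P^\lambda_{x,y}$ and $Q^\lambda_{x,y}$, equal to $1$ for $x=y$ and of degree less than $\ell(x,y)/2$ otherwise, such that*
$$q^{\ell(x,y)}P^\lambda_{x,y}(q^{-1})=\sum_{x\le z\le y}r^\lambda_{x,z}P^\lambda_{z,y},\qquad q^{\ell(x,y)}Q^\lambda_{x,y}(q^{-1})=\sum_{x\le z\le y}Q^\lambda_{x,z}r^\lambda_{z,y}.$$
*Their coefficients are nonnegative integers. The complex $\mathrm{IC}(\overline R_{v,w},L_\lambda)$ has no odd cohomology sheaves, and at every point $z\in R_{x,y}$,*
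$$\sum_i\dim\mathcal H^{2i}_z\,\mathrm{IC}(\overline R_{v,w},L_\lambda)\,q^i=Q^\lambda_{v,x}P^\lambda_{y,w}.$$

The first difficulty is that a general local system does not come from $X$, so the Hecke category does not act on it. We show that it comes from line bundles on the singular variety $\overline R_{v,w}$. It can then be restricted to every subinterval.

Next we move $B^-$ to $B$ through a chain of adjacent Borel subgroups, as in [Cur88]. Crossing the wall of a non-integral edge does not change the twisted cohomology, while an integral edge gives a long exact sequence. This proves the vanishing statements.

The connecting maps in these sequences need not be zero, so non-vanishing requires a further argument. We use weights to find one class that survives. We then multiply it by logarithmic one-forms and a closed two-form. The two-form, and the idea of following it through a decomposition, are taken from Mellit's proof of the curious Lefschetz theorem [Mel19]; see also [LS22].

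### 1.3. Outline of the paper

In §2 we collect preliminaries. In §3 we classify the local systems in terms of line bundles, and in §4 we study a single wall crossing. Theorem 1.1.1 is proved in §5 and Theorem 1.2.1 in §6. In §7 we give an example in type $A_5$.

## 2. Preliminaries

### 2.1. Richardson varieties

Let $U$, $U^-$ be the unipotent radicals of $B$, $B^-$, let $U_\beta$ be the root subgroups, and let $\mathfrak h=\operatorname{Lie}T$. We write $x$ also for the point $xB\in X$, and $\dot x$ for a representative in $G$. Put $X_x=Ux$ and $X^x=U^-x$.

We use the following standard facts [Bri05]. The cells $X^x$ and $X_y$ meet transversally. For $x\le y$ the variety $R_{x,y}=X^x\cap X_y$ is smooth, irreducible and rational, of dimension $\ell(x,y)$. Its closure is normal and is the union of the $R_{x',y'}$ with $x\le x'\le y'\le y$. The one-dimensional $T$-orbits in $X$ correspond to edges $e\colon x\to y$. Such an orbit $C_e^\circ$ lies in $R_{x,y}$, and its closure $C_e\cong\mathbb P^1$ joins $x$ to $y$.

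Let $\Omega_x=xU^-B/B$. This chart contains the orbit of $x$ under the unipotent radical of any Borel subgroup containing $T$. Define $\pi_x\colon\Omega_x\to X_x$ and $\pi^x\colon\Omega_x\to X^x$ by
$$z\in(U^-\cap xU^-x^{-1})\,\pi_x(z),\qquad z\in(U\cap xU^-x^{-1})\,\pi^x(z).$$
So $\pi_x$ preserves $U^-$-orbits and $\pi^x$ preserves $U$-orbits. By [KWY13], the map $(\pi_x,\pi^x)\colon\Omega_x\to X_x\times X^x$ is an isomorphism.

Fix $v\le w$. Write $\overline R=\overline R_{v,w}$, $K_x=\overline R\cap X_x$ and $K^x=\overline R\cap X^x$. For $x\in[v,w]$ we obtain
$$\overline R\cap\Omega_x\cong K_x\times K^x,\qquad R_{v,w}\cap\Omega_x\cong R_{v,x}\times R_{x,w}.\tag{2.1.1}$$

Each of $K_x$, $K^x$ and $K_x\times K^x$ is a *cone*: a normal affine variety $K$ contracted to a point by an action of $\mathbb C^*$. The action extends to a map $\mathbb A^1\times K\to K$. By homotopy invariance, $\operatorname{Pic}K=0$, and for any variety $Y$ every unit on $Y\times K$ comes from $Y$.

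### 2.2. Weights and forms

Let $M$ be a rank one local system of finite order on a variety $Y$. Then $H^i_c(Y,M)$ is a summand of the compactly supported cohomology of a finite étale cover. It therefore has a weight filtration $W_\bullet$, with weights at most $i$ [Del74]. The Künneth isomorphism and the long exact sequence of a closed subvariety are strictly compatible with $W_\bullet$.

A closed Kähler form on a possibly singular variety $Y$ has a class in $H^*(Y,\mathbb C)$, obtained by pulling it back to a smooth proper hypercovering. This class is compatible with pullbacks and products.

## 3. Line bundles and local systems

### 3.1. The unit attached to a line bundle

Let $\mathcal L\in\operatorname{Pic}\overline R$. It has nowhere vanishing sections $\sigma^x$ on $K^x$ and $\sigma_y$ on $K_y$, unique up to scalars. For $x\le y$ in $[v,w]$ define the unit
$$f_{x,y}=f^{\mathcal L}_{x,y}=\sigma_y/\sigma^x\quad\text{on }R_{x,y}.$$
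It depends only on the restriction of $\mathcal L$ to $\overline R_{x,y}$. Equalities of units below hold up to nonzero scalars.

**Lemma 3.1.1.** *(a) For an edge $e\colon x\to y$, the restriction of $f_{x,y}$ to $C_e^\circ$ has order $-\deg(\mathcal L|_{C_e})$ at $y$.*

*(b) Under (2.1.1) we have $f_{v,w}=f_{v,x}\otimes f_{x,w}$.*

*Proof.* On $C_e$, the section $\sigma^x$ has no zero or pole away from $y$, and $\sigma_y$ is regular and nonzero at $y$. This gives (a).

For (b), trivialize $\mathcal L$ on the cone $K_x\times K^x$ by a section $\sigma$. Then $\sigma/\sigma^v$ is a unit on $R_{v,x}\times K^x$, so it comes from $R_{v,x}$. On $K_x\times\{x\}$ the section $\sigma$ is proportional to $\sigma_x$, so this unit is $f_{v,x}$. In the same way $\sigma_w/\sigma=f_{x,w}$. ∎

**Proposition 3.1.2.** *The map $\mathcal L\mapsto f^{\mathcal L}_{v,w}$ is an isomorphism $\operatorname{Pic}\overline R\to\mathcal O(R_{v,w})^\times/\mathbb C^*$. In particular $\operatorname{Pic}\overline R$ is free abelian of finite rank.*

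*Proof.* If $f_{v,w}$ is constant, then $\sigma^v$ and $\sigma_w$ glue to a trivialization on $K^v\cup K_w$. The complement has codimension at least two, so $\mathcal L$ is trivial by normality.

Conversely, let $f$ be a unit. Let $D$ be the part of $\operatorname{div}f$ supported on the divisors $\overline R_{a,w}$, where $a$ covers $v$. By Rosenlicht's lemma, $f=f_1\otimes f_2$ on $R_{v,x}\times R_{x,w}$. Hence $D=\operatorname{div}(f_1\otimes1)$ on $\overline R\cap\Omega_x$, and $D$ is Cartier. For $\mathcal L=\mathcal O(D)$ we may take $\sigma^v=1$ and $\sigma_w=f^{-1}$. So $f^{-1}$ is in the image. ∎

### 3.2. Local systems

The next lemma is known from the theory of cluster structures [CGGLSS25]. We include a short proof.

**Lemma 3.2.1.** $\operatorname{Pic}R_{v,w}=0$.

*Proof.* We use induction on $\ell(w)$, the case $w=1$ being trivial. Choose a simple reflection $s$ with $ws<w$. If $vs<v$, then $R_{v,w}\cong R_{vs,ws}$ [Deo85].

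Suppose $vs>v$. Projection along the fibres of $X\to G/P_s$ makes $X_w$ an $\mathbb A^1$-bundle over $X_{ws}$, and $X^v\cup X^{vs}$ is a union of these fibres. So $R_{v,w}$ is open in an $\mathbb A^1$-bundle over the smooth variety
$$Z=X_{ws}\cap(X^v\cup X^{vs})=R_{v,ws}\sqcup R_{vs,ws}.$$
The divisor $X^{vs}$ in $X^v\cup X^{vs}$ is cut out by a section of a line bundle defined on $X$. That bundle is trivial on the affine space $X_{ws}$. By transversality, the irreducible or empty divisor $R_{vs,ws}$ is principal in $Z$. Since $\operatorname{Pic}R_{v,ws}=0$, we get $\operatorname{Pic}Z=0$, and the lemma follows. ∎

Let $\mathcal K_t$ be the local system on $\mathbb C^*$ with monodromy $t$. For $\lambda=\sum\mathcal L_i\otimes t_i$ in $\operatorname{Pic}\overline R\otimes\mathbb C^*$ put
$$L_{x,y}=\bigotimes_i(f^{\mathcal L_i}_{x,y})^*\mathcal K_{t_i},\qquad L_\lambda=L_{v,w},\qquad \lambda(e)=\prod_i t_i^{\deg(\mathcal L_i|_{C_e})}.$$
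We use this parametrization until §5.4, where we identify $\operatorname{Pic}\overline R$ with $\Lambda_{v,w}$. By Lemma 3.1.1(b), under (2.1.1),
$$L_{v,w}\cong L_{v,x}\boxtimes L_{x,w}.\tag{3.2.2}$$

**Proposition 3.2.3.** *The map $\lambda\mapsto L_\lambda$ is an isomorphism $\operatorname{Pic}\overline R\otimes\mathbb C^*\to H^1(R_{v,w},\mathbb C^*)$.*

*Proof.* It is a homomorphism of diagonalizable groups. By Proposition 3.1.2, Lemma 3.2.1 and the Kummer sequence, it is bijective on $m$-torsion points for every $m$. Torsion points are dense in both the kernel and the target. ∎

Let $S(\lambda)$ be the set of parameters with the same integral edges as $\lambda$. It is open in a closed subgroup of a torus. Hence
$$\text{the elements of finite order are Zariski dense in } S(\lambda).\tag{3.2.4}$$

## 4. Crossing one wall

### 4.1. The varieties $Y^k_x$

For $0\le k\le N$ let $B_k\supset T$ be the Borel subgroup with roots $\beta_1,\dots,\beta_k,-\beta_{k+1},\dots,-\beta_N$, and let $U_k$ be its unipotent radical. For $x\ge v$ put
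$$Y^k_x=U_kx\cap X_w,\qquad \nu_k(x)=\ell(x,w)+2\,\#\{j\le k: x^{-1}\beta_j<0\}.$$
Since $Y^k_x\subset\Omega_x\cap X_w$, it is empty unless $x\le w$. We have $Y^0_x=R_{x,w}$ and $Y^N_w=X_w$, while $Y^N_x$ is empty for $x\ne w$.

For the rest of §4 fix $k\geq1$ and $\beta=\beta_k$. Let $x^{-1}\beta=\gamma>0$ and $y=s_\beta x=xs_\gamma$, and let $e$ be the edge $x\to y$. Let $u_\beta\colon\mathbb C\to U_\beta$ be a parametrization.

**Lemma 4.1.1.** *(a) The action map $\mathbb A^1\times Y^{k-1}_y\to Y^k_y$, $(a,z)\mapsto u_\beta(a)z$, is an isomorphism.*

*(b) The variety $Y^k_x$ is closed in $Y^{k-1}_x$, and the same map identifies $\mathbb C^*\times Y^{k-1}_y$ with its complement.*

*(c) We have $\nu_k(x)=\nu_{k-1}(x)=\nu_{k-1}(y)+1$ and $\nu_k(y)=\nu_{k-1}(y)+2$.*

*Proof.* Let $P$ be the parabolic subgroup generated by $B_{k-1}$ and $B_k$, and let $V$ be its unipotent radical. The stabilizer of $x$ in $P$ lies in $B_k$. So there is an equivariant map $\varpi\colon Px\to P/B_k\cong\mathbb P^1$. Write $0=\varpi(x)$ and $\infty=\varpi(y)$. Then
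$$U_kx=Vx=\varpi^{-1}(0),\qquad U_{k-1}x=\varpi^{-1}(\mathbb P^1\setminus\infty),$$
$$U_{k-1}y=Vy=\varpi^{-1}(\infty),\qquad U_ky=\varpi^{-1}(\mathbb P^1\setminus0).$$
The group $U_\beta$ preserves $X_w$ and acts simply transitively on $\mathbb P^1\setminus 0$. This gives (a) and (b).

For (c), let $m(x)=\#\{j<k:x^{-1}\beta_j<0\}$, and define $m(y)$ likewise. Counting roots gives
$$\dim Vx=2m(x)+N-k-\ell(x),\qquad \dim Vy=2m(y)+N-k-\ell(y)+1 .$$
These are dimensions of two fibres of $\varpi$, so they are equal. Thus $2m(y)-2m(x)=\ell(x,y)-1$, which gives (c). ∎

### 4.2. The local systems

For $z\in[v,w]$ let $M_z=(\pi^z)^*L_{z,w}$, a local system on $\Omega_z\cap X_w$. We restrict it to each $Y^k_z$.

**Lemma 4.2.1.** *Suppose $y\le w$. On $\mathbb C^*\times Y^{k-1}_y$ we have $M_x\cong\mathcal K_{\lambda(e)^{-1}}\boxtimes M_y$.*

*Proof.* Let $\mathcal L$ be a line bundle of degree $d$ on $C_e$, and put $F_z=f_{z,w}\circ\pi^z$. Let $O'=\varpi^{-1}(\mathbb P^1\setminus\{0,\infty\})$, a subset of $\Omega_x\cap\Omega_y$, and view $a$ as a function on $O'$. The unit $F_y$ is $U_\beta$-invariant on $Y^k_y$. So it suffices to prove that $F_x=a^{-d}F_y$ on $O'\cap X_w$.

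Let $O=O'\cap(U_{k-1}\cap U^-)x$. Then $O'=(V\cap U)\,O$. The group $V\cap U$ preserves $O'\cap X_w$, and units are constant on its orbits. It is therefore enough to check the identity on $O\cap X_w$.

There $\pi^x$ is the identity. Lemma 3.1.1(b), for the interval $[x,w]$, gives $F_x=(f_{x,y}\circ\pi_y)F_y$. The factor $f_{x,y}\circ\pi_y$ is a unit on all of $O$, because $O\subset X^x\cap\Omega_y$. Now $O\cong\mathbb C^*\times(V\cap U^-)x$, and the second factor is an affine space. So this unit is a power of $a$. Restricting to $C_e^\circ\subset O$ and using Lemma 3.1.1(a), we find that the power is $-d$. ∎

### 4.3. The forms

Let $\langle\,,\rangle$ be the Killing form. For morphisms $g,h$ from a variety to $G$, put $(g|h)=\langle g^{-1}dg\wedge dh\,h^{-1}\rangle$. Direct computation gives
$$(g|h)+(gh|l)=(g|hl)+(h|l).\tag{4.3.1}$$
For a constant $n$ we have $(gn|h)=(g|nh)$ and $(g|hn)=(g|h)$. Also $(g|h)=0$ if one of $g,h$ takes values in a parabolic subgroup and the other in its unipotent radical.

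On $Y^j_z$ choose morphisms $u$, $n$, $b$ to $U$, $U_j$, $B$ such that $u\dot w=n\dot zb$ and $u\dot wB$ is the tautological point. Let $\tau_z$ be the $T$-component of $b$, and put $\omega_z=(n\dot z|b)$.

These do not depend on the choices. Indeed, another choice replaces $(u\dot w,n\dot z,b)$ by $(u\dot wm,\,n\dot zm',\,m'^{-1}bm)$, with $m\in U\cap w^{-1}Uw$ and $m'\in U\cap z^{-1}U_jz$. By (4.3.1), this changes $\omega_z$ by the terms $(m'|m'^{-1}bm)$, $(n\dot z|m')$, $(u\dot w|m)$ and $(b|m)$, which all vanish.

The form $\omega_z$ is closed. For $d(g|h)$ is a multiple of $(gh)^*\chi-g^*\chi-h^*\chi$, where $\chi$ is the Cartan three-form, and $\chi$ vanishes on cosets of Borel subgroups.

On $Y^k_x$ and $Y^{k-1}_y$ we may choose $n$ with values in $V$. Hence $\tau$ and $\omega$ are compatible with the inclusions $Y^k_x\subset Y^{k-1}_x$ and $Y^{k-1}_y\subset Y^k_y$.

**Lemma 4.3.2.** *On $\mathbb C^*\times Y^{k-1}_y$, with $\theta=da/a$, we have*
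$$d\log\tau_x=\gamma^\vee\theta+d\log\tau_y,\qquad \omega_x=\omega_y-\theta\wedge\langle\gamma^\vee,d\log\tau_y\rangle .$$

*Proof.* Write $u\dot w=n\dot yb$ on $Y^{k-1}_y$ with $n\in V$. Put $g=u_\beta(a)$ and $n'=gng^{-1}\in V$. A computation in $SL_2$ gives $g\dot y=h\dot xb_1$, where $h\in U_{-\beta}$ and $b_1\in B$ depend only on $a$, and the $T$-component of $b_1$ is a constant times $\gamma^\vee(a)$. Then $(gu)\dot w=(n'h)\dot x(b_1b)$. This proves the first formula.

By (4.3.1),
$$\omega_x=(n'h\dot x|b_1)+(gn\dot y|b)-(b_1|b).$$
The first term equals $(n'|g)+(h\dot x|b_1)-(n'|h)$. It vanishes, because $n'\in V$ and the middle summand is a two-form on a curve. The second term equals $(g|u)+\omega_y-(g|n)=\omega_y$. Finally, $(b_1|b)=\theta\wedge\langle\gamma^\vee,d\log\tau_y\rangle$. ∎

## 5. Proof of the non-vanishing theorem

### 5.1. The exact sequence

For $x\in[v,w]$ put
$$H^j(k,x)=H_c^{\,j+\nu_k(x)}(Y^k_x,M_x).$$
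When $\lambda$ has finite order, we subtract $\nu_k(x)$ from all weights on this space. Let $\mathcal P(k,x)$ be the set of increasing integral paths from $x$ to $w$ with labels among $\beta_{k+1},\dots,\beta_N$.

At $k=N$, the only nonzero space is $H^0(N,w)$. It is one-dimensional of weight $0$, and $\mathcal P(N,w)$ consists of the empty path. The passage from $k$ to $k-1$ is described by §4.

- If $x^{-1}\beta_k<0$, then $H^j(k-1,x)\cong H^j(k,x)$ and $\mathcal P(k-1,x)=\mathcal P(k,x)$.
- If $e\colon x\to y$ has label $\beta_k$, and either $y\not\le w$ or $e$ is not integral, the same holds. Here we use $H_c^*(\mathbb C^*,\mathcal K_t)=0$ for $t\ne1$.
- If $e\colon x\to y$ has label $\beta_k$, $y\le w$, and $e$ is integral, then $\mathcal P(k-1,x)=\mathcal P(k,x)\sqcup e\,\mathcal P(k,y)$.

In the last case there is an exact sequence
$$\cdots\to E^j\to H^j(k-1,x)\to H^j(k,x)\to E^{j+1}\to\cdots,\tag{5.1.1}$$
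$$E^j=H^1_c(\mathbb C^*)\otimes H^j(k,y)\ \oplus\ H^2_c(\mathbb C^*)\otimes H^{j-1}(k,y).$$
The two tensor factors shift our normalized weights by $-1$ and $+1$ respectively.

**Proposition 5.1.2.** *We have $\dim H^j(k,x)\le\sum_{\Delta\in\mathcal P(k,x)}\binom{|\Delta|}{j}$. Suppose that $\lambda$ has finite order. Then*
$$\sum_{j,m}(-1)^j\dim\operatorname{gr}^W_mH^j(k,x)\,t^m=\sum_{\Delta\in\mathcal P(k,x)}(t^{-1}-t)^{|\Delta|}.$$
*If $p$ is the greatest length of a path in $\mathcal P(k,x)$, the weights of $H^j(k,x)$ lie in $[2j-p,\,j]$. In particular $H^p(k,x)$ is pure of weight $p$, and its dimension is the number of paths of length $p$.*

*Proof.* The upper bound on weights is §2.2. The dimension bound, the identity and the lower bound on weights follow from the three cases above by descending induction on $k$. For the last statement, compare coefficients of $t^p$. ∎

### 5.2. A lemma of linear algebra

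Let $\mathcal A$ be the free graded commutative algebra generated by $\mathfrak h^*$ in degree $1$ and a symbol $\omega$ in degree $2$. It acts on $H^*(k,x)$ through the classes of $\mu(d\log\tau_x)$, for $\mu\in\mathfrak h^*$, and of $\omega_x$.

Given a path $\Delta\colon x_0\to\dots\to x_p$, write $x_i=x_{i-1}s_{\gamma_i}$ with $\gamma_i>0$. Define a homomorphism $\rho_\Delta$ from $\mathcal A$ to the exterior algebra on $\theta_1,\dots,\theta_p$ by
$$\mu\mapsto\sum_i\mu(\gamma_i^\vee)\theta_i,\qquad \omega\mapsto-\sum_{i<j}\langle\gamma_i^\vee,\gamma_j^\vee\rangle\,\theta_i\theta_j .$$

**Lemma 5.2.1.** *If $p\ge1$, there is a monomial $\eta=\mu_1\cdots\mu_a\omega^b$ of degree $p$ with $a\ge1$ and $\rho_\Delta(\eta)\ne0$.*

*Proof.* Regard the $\theta_i$ as coordinates on $\mathbb C^p$, and omit $\rho_\Delta$ from the notation. Let $A$ be the Gram matrix of the $\gamma_i^\vee$, and let $J$ be the skew matrix agreeing with $A$ above the diagonal. The image of $\mathfrak h^*$ consists of the linear forms vanishing on
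$$K=\{\xi:\textstyle\sum\xi_i\gamma_i^\vee=0\}.$$
We have $K\subset\ker A$. Since $A+J$ is triangular and invertible, $K\cap\ker J=0$.

Choose a complement $K'\supset K$ to $\ker J$. Let $\mu_1,\dots,\mu_a$ be independent equations for $K'$, and let $2b=\dim K'$. As $J$ is nondegenerate on $K'$, we get $\mu_1\cdots\mu_a\omega^b\ne0$. We are done unless $a=0$.

Suppose $a=0$. Since $s_{\gamma_1}\cdots s_{\gamma_p}=x_0^{-1}x_p\ne1$, we can choose $h_p\in\mathfrak h$ not fixed by this element. Define $\xi$ by
$$h_{i-1}=s_{\gamma_i}h_i=h_i-\xi_i\gamma_i^\vee .$$
Then $\sum\xi_i\gamma_i^\vee=h_p-h_0\ne0$, so $\mu(\xi)\ne0$ for some $\mu\in\mathfrak h^*$. Moreover,
$$(J\xi)_i=\langle\gamma_i^\vee,\,h_p-h_i-h_{i-1}+h_0\rangle=\langle\gamma_i^\vee,\,h_p+h_0\rangle .$$
So the contraction of $\omega$ with $\xi$ is the image of some $\mu'\in\mathfrak h^*$. Contracting the identity $\mu\omega^b=0$ with $\xi$ gives $b\,\mu\mu'\omega^{b-1}=\mu(\xi)\omega^b\ne0$. ∎

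### 5.3. A class that survives

**Proposition 5.3.1.** *Let $\lambda$ have finite order. Suppose that $\mathcal P(k,x)$ is nonempty, with greatest length $p$. Then there are a path $\Delta\in\mathcal P(k,x)$ of length $p$ and a class $c\in W_{-p}H^0(k,x)$ such that $\eta c\ne0$ for every $\eta\in\mathcal A^p$ with $\rho_\Delta(\eta)\ne0$.*

*Proof.* We use descending induction on $k$, the case $k=N$ being clear. The isomorphisms in the first two cases of §5.1 are $\mathcal A$-linear by §4.3. It remains to prove the statement for $(k-1,x)$ in the situation of (5.1.1).

Suppose first that $\mathcal P(k,x)$ contains a path of length $p$. Take $\Delta$ and $c$ for $(k,x)$. The weights of $E^1$ are at least $2-p$, so $c$ maps to zero in $E^1$. By strictness it lifts to $\tilde c\in W_{-p}H^0(k-1,x)$. Then $\eta\tilde c$ restricts to $\eta c$, so $\tilde c$ has the required property.

Otherwise, the greatest length in $\mathcal P(k,y)$ is $p-1$. Take $\Delta'$ and $c'$ for $(k,y)$. Put $\Delta=e\Delta'$ and $c=c_1\otimes c'\in W_{-p}E^0$, where $c_1$ generates $H^1_c(\mathbb C^*)$. The substitution
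$$\mu\mapsto\mu(\gamma^\vee)\theta+\mu,\qquad\omega\mapsto\omega-\theta\,\langle\gamma^\vee,\cdot\rangle$$
turns $\eta\in\mathcal A^p$ into $\eta+\theta\eta_1$, with $\eta_1\in\mathcal A^{p-1}$.

By definition, $\rho_\Delta(\eta)=\theta_1\rho_{\Delta'}(\eta_1)$. On the other hand, Lemma 4.3.2 and the vanishing of $H^p(k,y)$ give
$$\eta c=\pm\,\theta c_1\otimes\eta_1c' .$$
Thus $\rho_\Delta(\eta)\ne0$ implies that $\eta c\ne0$ in $E^p$. Now $E^p$ is pure of weight $p$, while $H^{p-1}(k,x)$ has weights at most $p-1$. So $E^p$ injects into $H^p(k-1,x)$, and the image of $c$ has the required property. ∎

*Proof of Theorem 1.1.1(b) and (c).* For $x\le y$, let $p(x,y)$ be the greatest length of an *increasing* integral path from $x$ to $y$, or $-\infty$ if there is none. We first show that the word "increasing" can be dropped. By (3.2.4) we may assume for this that $\lambda$ has finite order.

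Suppose that $p(v,x)$ and $p(x,w)$ are finite, and put $i=\ell+p(v,x)+p(x,w)$. By Proposition 5.1.2 and (3.2.2), the space
$$H^i_c(R_{v,x}\times R_{x,w},L_\lambda)$$
is nonzero and pure of weight $i$, in the usual normalization. The group $H^{i-1}_c$ of the complement in $R_{v,w}$ has smaller weights. So this space injects into $H^i_c(R_{v,w},L_\lambda)$, and Proposition 5.1.2 gives
$$p(v,w)\ge p(v,x)+p(x,w).$$
The same holds on subintervals, and $p(x,y)\ge1$ for an integral edge $x\to y$. Hence $p(v,w)$ is the greatest length of any integral path from $v$ to $w$.

Now let $\lambda$ be arbitrary. We have $H^j(0,v)=H_c^{\ell+j}(R_{v,w},L_\lambda)$, which is dual to $H^{\ell-j}(R_{v,w},L_{\lambda^{-1}})$. The parameters $\lambda$ and $\lambda^{-1}$ have the same integral edges. So Proposition 5.1.2 proves (b), the vanishing in (c), and the upper bound for $\dim H^{\ell-p}$.

For $\lambda$ of finite order, that upper bound is attained by Proposition 5.1.2. If $p\geq1$, apply Proposition 5.3.1 to the monomial $\eta$ of Lemma 5.2.1. Since $a\ge1$, this monomial has divisors of every degree $0,\dots,p$, and each of them acts nontrivially on $c$. So $H^j(0,v)\ne0$ for $0\le j\le p$.

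Finally, $\dim H^i(R_{v,w},L_\lambda)$ is upper semicontinuous in $\lambda$. By (3.2.4), these lower bounds hold for all $\lambda$. ∎

### 5.4. The Picard group

The following proposition and Proposition 3.2.3 prove Theorem 1.1.1(a). For closely related combinatorial descriptions of the rank, see [Pat21, BGL26].

**Proposition 5.4.1.** *Taking degrees on the curves $C_e$ is an isomorphism $\operatorname{Pic}\overline R\to\Lambda_{v,w}$.*

*Proof.* Every line bundle on $\overline R$ admits a $T$-linearization. Its weights at the two ends of $C_e$ differ by $\varepsilon\deg(\mathcal L|_{C_e})\beta(e)$, for a universal sign $\varepsilon$. So the map takes values in $\Lambda_{v,w}$.

Suppose that all degrees of $\mathcal L$ are divisible by $m\ge0$, and let $t^m=1$. Every edge is integral for $\lambda=\mathcal L\otimes t$. So $H^0(R_{v,w},L_\lambda)\ne0$ by part (c), and $\lambda=1$ by Proposition 3.2.3. Hence $\mathcal L$ is divisible by $m$. This shows that the map is injective with torsion-free cokernel.

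It remains to show that a multiple of each $n\in\Lambda_{v,w}$ is in the image. We use induction on $\ell(v,w)$, the cases $\ell(v,w)\le1$ being clear. Choose the function $\mu$ for $n$ with $\mu(w)=0$, and put
$$D=\sum_{a\text{ covers }v}n(v\to a)\,\overline R_{a,w}.$$

For $v\le x<w$, the restriction of $n$ to $[v,x]$ comes from a line bundle on $\overline R_{v,x}$. Let $g_x$ be its unit on $R_{v,x}$. By Lemma 3.1.1, $g_x$ has order $-n(v\to a)$ along $\overline R_{a,x}$. So $D=-\operatorname{div}(g_x\otimes1)$ on $\overline R\cap\Omega_x$. These charts cover $\overline R\setminus\{w\}$. Thus $\mathcal M=\mathcal O(D)$ is a line bundle there. The local generator $g_x\otimes1$ has $T$-weight $\varepsilon(\mu(x)-\mu(v))$, so we can linearize $\mathcal M$ with weight $\varepsilon\mu(x)$ at each $x<w$.

Let $S\subset T$ be a regular one-parameter subgroup contracting $K_w$, and let $Z=(K_w\setminus\{w\})/S$. This is a normal unirational projective variety. Some power $\mathcal M^m$ descends to a $T$-linearized line bundle $\mathcal N$ on $Z$.

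The $T$-fixed points of $Z$ are the images of the curves $C_e^\circ$ with $e\colon x\to w$. Since $\mu(x)=-n(e)\beta(e)$, the group $\ker\beta(e)$ acts trivially on $\mathcal M$ along such a curve. As $T=S\cdot\ker\beta(e)$, the bundle $\mathcal N$ has weight zero at every fixed point.

Every curve in $Z$ is rationally equivalent to a sum of $T$-stable curves [FMSS95]. So $\mathcal N$ is numerically trivial. It is then torsion, because $Z$ is normal and unirational.

After increasing $m$, the bundle $\mathcal M^m$ therefore has a $T$-invariant trivialization on $K_w\setminus\{w\}$. It extends to a line bundle on $\overline R$ with weight zero at $w$. This bundle has degrees $mn$. ∎

## 6. Proof of the algorithm

We follow the argument of [KL80]. Uniqueness in Theorem 1.2.1 follows from the degree bounds, by induction on $\ell(x,y)$.

### 6.1. Parameters of finite order

Suppose that $\lambda$ has finite order, so that Saito's theory of weights [Sai90] applies. Let $S_{y,w}$ be the stalk of $\mathrm{IC}(K^y,L_{y,w})$ at $y$, and let $S'_{v,x}$ be the stalk of $\mathrm{IC}(K_x,L_{v,x})$ at $x$. Apply (2.1.1) and (3.2.2), first to $[v,w]$ at $y$ and then to $[v,y]$ at $x$. We see that the stalk of $\mathrm{IC}(\overline R,L_\lambda)$ at a point of $R_{x,y}$ is $S'_{v,x}\otimes S_{y,w}$.

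It suffices to compute $S_{v,w}$, since the computation of $S'_{v,w}$ is the same with $K_w$ in place of $K^v$. Put $\mathcal F_\lambda=\mathrm{IC}(K^v,L_\lambda)$. Its cohomology sheaves are locally constant along the orbits of the contracting action. Therefore restriction gives
$$H^i(K^v,\mathcal F_\lambda)\cong H^i(S_{v,w})$$
by [KS90, Proposition 3.7.5]. The left side has weights at least $i$, and the right side has weights at most $i$. So both are pure. Put
$$s^\lambda_{v,w}(t)=\sum_i(-1)^i\dim H^i(S_{v,w})\,t^i .$$

We compute the Euler characteristic of $H^*_c(K^v,\mathcal F_\lambda)$, graded by weight, in two ways. By duality it equals $t^{2\ell}s^{\lambda^{-1}}_{v,w}(t^{-1})$. On the other hand, $K^v$ is the union of the strata $R_{v,z}$, and $\mathcal F_\lambda$ restricts on such a stratum to $L_{v,z}\otimes S_{z,w}$. By Proposition 5.1.2, the graded Euler characteristic of $H^*_c(R_{v,z},L_{v,z})$ is $r^\lambda_{v,z}(t^2)$. Hence
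$$t^{2\ell}s^{\lambda^{-1}}_{v,w}(t^{-1})-s^\lambda_{v,w}(t)=\sum_{v<z\le w}r^\lambda_{v,z}(t^2)\,s^\lambda_{z,w}(t).$$

For $v<w$, the support condition gives $\deg s^{\lambda^{\pm1}}_{v,w}<\ell$. So $-s^\lambda_{v,w}$ is the part of the right side of degree less than $\ell$. By induction, the right side is a polynomial in $t^2$ that depends only on the set of integral edges. The same is then true of $s^\lambda_{v,w}$.

It follows that $S_{v,w}$ has no odd cohomology. The polynomial defined by $P^\lambda_{v,w}(t^2)=s^\lambda_{v,w}(t)$ has nonnegative coefficients and satisfies the recursion.

### 6.2. Arbitrary parameters

We use a theorem of Budur and Wang [BW20]. On a smooth variety, consider the rank one local systems for which a given stalk cohomology group of the intersection complex has a given dimension. They form a finite Boolean combination of torsion translates of subtori.

The set $S(\lambda)$ is also of this form, and every nonempty set of this form contains a torsion point. So, for any fixed point and degree, some $\lambda'\in S(\lambda)$ of finite order has the same stalk dimension as $\lambda$. The polynomials $r$, $P$ and $Q$ depend only on the set of integral edges. Thus §6.1, applied to $\lambda'$, proves Theorem 1.2.1 for $\lambda$. ∎

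## 7. An example in $A_5$

We exhibit local systems with nonzero cohomology that do not come from weights. Let $G=SL_6$, and take
$$v=135246,\qquad w=641532$$
in one-line notation. Then $\ell(v,w)=8$.

Let $-d(v,w)$ be the coefficient of $q^{\ell(v,w)-1}$ in the ordinary $R$-polynomial. By Proposition 5.1.2 and duality, $d(v,w)$ equals $\dim\operatorname{gr}^W_2H^1(R_{v,w})-\dim\operatorname{gr}^W_2H^2(R_{v,w})$. So $\operatorname{rank}\Lambda_{v,w}\ge d(v,w)$. For $ws<w$, the usual recursion for $R$-polynomials gives
$$d(v,w)=\begin{cases}d(vs,ws)&\text{if } vs<v,\\ d(v,ws)&\text{if } v<vs\le ws,\\ d(v,ws)+1&\text{otherwise.}\end{cases}$$
Apply it with $s=s_1,s_2,s_1,s_3,s_4,s_5,s_3,s_2$ in turn. The third case occurs at the second, third and sixth steps. We end at the pair $(123456,\,134526)$, whose $R$-polynomial is $(q-1)^3$. Hence $\operatorname{rank}\Lambda_{v,w}\ge6$, while $G$ has rank $5$.

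Now consider the path
$$135246\to531246\to531642\to541632\to641532 .$$
Its edges are right multiplication by $(1\,3)$, $(4\,6)$, $(2\,5)$ and $(1\,4)$. The parameters for which it is integral form a subgroup of dimension at least $2$.

A parameter coming from a weight is a point $(t_1,\dots,t_6)\in(\mathbb C^*)^6/\mathbb C^*$. Its value on an edge given by $(i\,j)$ is $(t_i/t_j)^{\pm1}$. The path is integral for it only when $t_1=t_3=t_4=t_6$ and $t_2=t_5$, and this is a one-dimensional family.

So there is a family, of dimension at least $2$, of local systems that do not come from weights and for which the path is integral. By Theorem 1.1.1, each of them has nonzero cohomology in degrees $4,5,6,7$ and $8$.
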